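# Associative lifts beyond the universal cover, and idempotents from the plus construction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonzio and Loi proved that the multiplication of a connected topological semigroup $S$ lifts associatively to the universal cover if and only if the fundamental semigroup of $S$ has an idempotent, and that this can fail. We prove a version of their theorem that gives a lift for every $S$ and is not confined to the universal cover. One explicit loop normally generates a canonical perfect subgroup $N$ of $\pi_1S$, and their condition says that $N=1$. The subgroup $N$ decides the lifting problem for all regular coverings, and on finite coverings there is no obstruction to associativity. Every $S$ embeds, by a plus construction killing exactly $N$, in a semigroup with an idempotent. Consequently the multiplication lifts, strictly associatively and uniquely up to weak equivalence, to a tower of fibrations ending in an acyclic space. When $N=1$ this is the whole Whitehead tower.

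## 1. Introduction

A *topological semigroup* is a nonempty Hausdorff space with a jointly continuous associative multiplication. A *$k$-semigroup* is a nonempty semigroup in the category of compactly generated weak Hausdorff spaces. Every topological semigroup $S$ gives a $k$-semigroup $kS$ with the same points and weak homotopy type. Homomorphisms are continuous.

Let $S$ be a path-connected semigroup of either kind, let $a\in S$, and put $G=\pi_1(S,a)$. We concatenate paths from left to right and write $u\otimes v$ for the pointwise product of two paths. A point also denotes its constant path. For a path class $\alpha:a\to a^2$ and $g\in G$, put
$$
\lambda_\alpha(g)=\alpha(g\otimes a)\alpha^{-1},\qquad
\rho_\alpha(g)=\alpha(a\otimes g)\alpha^{-1},\qquad
d_\alpha=\alpha(\alpha\otimes a)(a\otimes\alpha)^{-1}\alpha^{-1}.
$$
We drop the subscript when $\alpha$ is fixed. The *fundamental semigroup* of [BL] is $\Lambda(S)=\{\lambda_\alpha\}_\alpha\subseteq\operatorname{End}(G)$.

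### Previous results

Let $S$ be a connected, locally path-connected, semilocally simply connected topological semigroup. Kahn [K] showed that the multiplication lifts associatively to the universal cover if $S$ has an idempotent. To my knowledge, the best result is the following.

> **Theorem A** (Bonzio–Loi [BL]). The multiplication has a continuous associative lift to the universal cover if and only if $\Lambda(S)$ has an idempotent. Any two such lifts are conjugate by a deck transformation.

They verify the condition when $G$ does not contain Thompson's group $F$, using [FH], and when $S$ is a finite-dimensional CW complex, using [HH]. Their Theorem B gives an example with $G\cong F$ where it fails.

### New results

Define
$$
\omega_\alpha=[d_\alpha,\lambda_\alpha(d_\alpha)],\qquad N=N(S)=\text{the normal closure of }\omega_\alpha\text{ in }G .
$$
Call a normal subgroup of $G$ *stable* if $\lambda$ and $\rho$ map it into itself, and *admissible* if it is stable and contains $N$. Proposition 2.3 shows that these notions are independent of the choices, that $N$ is perfect and admissible, and that $N=1$ exactly when $\Lambda(S)$ has an idempotent.

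**Theorem 1 (coverings).** *Let $S$ be a connected, locally path-connected topological semigroup, and let $T\to S$ be a connected covering corresponding to $H\le G$.*

*(a) Suppose the covering is regular. The multiplication has a continuous lift to $T$ if and only if $H$ is stable, and a continuous associative lift if and only if $H$ is admissible. Any two associative lifts are conjugate by a deck transformation.*

*(b) Suppose the covering is finite, but not necessarily regular. If the multiplication has a continuous lift to $T$, then it has a continuous associative lift.*

*(c) Suppose $S$ is semilocally simply connected. Choose $\alpha$ with $d\in N$, which is always possible, and let $Z$ be the group $\{g\in G/N:\lambda(g)\rho(g)=g\}$. Up to isomorphism over $S$, the connected covering semigroups with $H\supseteq N$ correspond bijectively to the $Z$-conjugacy classes of subgroups of $G/N$ preserved by $\lambda$ and $\rho$. They include all regular and all finite connected covering semigroups. Each is a quotient over $S$ of the one with group $N$.*

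Theorem A is the case $H=1$ of (a). By (c), every $S$ as in Theorem A has a *universal regular covering semigroup*. When $N=1$, part (c) classifies all connected covering semigroups.

The next two theorems are the main results. We first recall some facts from [HHu]. A space is *acyclic* if it has the integral homology of a point. A map is *acyclic* if its homotopy fibres are acyclic, or equivalently if it is a homology isomorphism for every local coefficient system on the target. An acyclic map of path-connected spaces is surjective on $\pi_1$ with perfect kernel. Each perfect normal subgroup $P\le G$ is the kernel of an acyclic map $S\to S_P^+$, unique up to weak equivalence under $S$. This is Quillen's plus construction.

**Theorem 2 (adjoining an idempotent).** *Let $S$ be a path-connected $k$-semigroup and $P$ a perfect normal subgroup of $G$. The following are equivalent.*

*(i) $P$ is admissible.*

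*(ii) There is a $k$-semigroup $S^\sharp$ with an idempotent, and an acyclic homomorphism $S\to S^\sharp$ whose kernel on $\pi_1$ is $P$.*

*In particular, (ii) always holds for $P=N$. The homomorphism can be chosen to be a closed embedding, and if $P=1$ its image can be made a strong deformation retract.*

For $1\le n\le\infty$, let $X\langle n\rangle\to X$ denote the $n$-connected cover, which is weakly contractible for $n=\infty$. Define the homotopy pullback
$$
S\langle n,P\rangle=S\times^h_{S^+_P}S^+_P\langle n\rangle\longrightarrow S .
$$
It maps acyclically to $S_P^+\langle n\rangle$, so its reduced homology vanishes in degrees $\le n$. Its fundamental group has image $P$ in $G$. Up to weak equivalence, $S\langle 1,P\rangle$ is the covering with group $P$. For $P=1$ these spaces form the Whitehead tower, and for the largest perfect subgroup they form Dror's acyclic tower [D].

A *multiplicative model* of $S\langle n,P\rangle$ is a homomorphism of $k$-semigroups $T\to S$ which is a Serre fibration and, as a space over $S$, is weakly equivalent to $S\langle n,P\rangle$.

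**Theorem 3 (the tower).** *Let $S$ be a path-connected $k$-semigroup, $P$ a perfect normal subgroup of $G$, and $1\le n\le\infty$.*

*(a) $S\langle n,P\rangle$ has a multiplicative model if and only if $P$ is admissible. In that case, models for all $n$ can be chosen to form a tower of homomorphisms*
$$S_\infty\to\cdots\to S_2\to S_1\to S .$$

*(b) Any two multiplicative models $T,T'$ of $S\langle n,P\rangle$ are joined by homomorphisms $T\leftarrow U\to T'$ over $S$ which are weak equivalences.*

**Corollary 4.** *Every path-connected topological semigroup $S$ is the image of an acyclic topological semigroup under a homomorphism which is a Hurewicz fibration. Moreover, the following are equivalent.*

1. *$\Lambda(S)$ has an idempotent.*
2. *$kS$ is a subsemigroup and strong deformation retract of a $k$-semigroup with an idempotent.*
3. *The $n$-connected cover of $kS$ has a multiplicative model for some, equivalently every, $n\ge1$.*
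4. *In the first sentence, "acyclic" can be replaced by "contractible".*

So the hypothesis of Theorem A, which involves only $\pi_1$, removes the obstructions in all higher degrees too. It is exactly Kahn's hypothesis up to deformation retraction.

Theorems 2 and 3 use compactly generated products. For a topological semigroup with countable homotopy groups, each $S\langle n,P\rangle$ with $P$ admissible is also realized by a topological semigroup in the ordinary sense (Section 5.3).

### Credit for the methods

The defect calculus and the two correcting elements in Lemma 2.2 come from [BL]. The homomorphism from $F$, and its relation to idempotents in an inner orbit, are due to Freyd and Heller [FH]. The telescope argument in Proposition 4.2 adapts Lurie's proof that a homotopy idempotent with one extra coherence splits; see [L] and the account in [Sh]. Acyclic telescopes are used for plus constructions in [BC]. It is well known that the plus construction preserves products up to homotopy; Theorem 2 requires a strict multiplication extending that of $S$, and a strict idempotent.

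## 2. The obstruction subgroup

This section applies to path-connected semigroups of both kinds.

Let $\widetilde S$ be the set of path classes starting at $a$. The group $G$ acts freely on it on the left. Put $\mu(u,v)=\mu_\alpha(u,v)=\alpha(u\otimes v)$. The interchange law $(uu')\otimes(vv')=(u\otimes v)(u'\otimes v')$ shows that $\lambda(G)$ and $\rho(G)$ commute elementwise, and that
$$
\mu(gu,hv)=\lambda(g)\rho(h)\mu(u,v),\qquad \mu(\mu(u,v),w)=d\,\mu(u,\mu(v,w)). \tag{1}
$$
In particular $\varphi(g)=\lambda(g)\rho(g)$ defines an endomorphism of $G$.

Write $\operatorname{Ad}_c(g)=cgc^{-1}$. Translating $u$, $v$ or $w$ by an element of $G$ in (1) gives
$$
\lambda^2=\operatorname{Ad}_d\lambda,\qquad \lambda\rho=\operatorname{Ad}_d\rho\lambda,\qquad \rho=\operatorname{Ad}_d\rho^2 . \tag{2}
$$
The two ways of rebracketing $((uv)w)z$ to $u(v(wz))$ give
$$
d^2=\lambda(d)\,d\,\rho(d). \tag{3}
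$$
Every path class $a\to a^2$ has the form $c\alpha$ with $c\in G$. Since $\mu_{c\alpha}=c\mu$, equation (1) gives
$$
\lambda_{c\alpha}=\operatorname{Ad}_c\lambda,\qquad \rho_{c\alpha}=\operatorname{Ad}_c\rho,\qquad d_{c\alpha}=c\,\lambda(c)\,d\,\rho(c)^{-1}c^{-1}. \tag{4}
$$
Hence stability of a normal subgroup $H$ does not depend on $\alpha$, and all these identities pass to $G/H$ when $H$ is stable. We use the following consequence of (2) repeatedly.

> $(*)$ If $d=1$ in $G/H$, then $\lambda$ and $\rho$ are commuting idempotent endomorphisms of $G/H$. Each element $\lambda\rho(c)$ lies in both images, so it is fixed by both maps and commutes with both images.

Thompson's group is
$$F=\langle x_0,x_1,\ldots\mid x_i^{-1}x_jx_i=x_{j+1}\ (i<j)\rangle .$$
It is generated by $x_0,x_1$. Its commutator subgroup is infinite and simple, all its proper quotients are abelian, and the shift $x_i\mapsto x_{i+1}$ is injective [CFP].

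**Lemma 2.1.** *There is a homomorphism $\kappa:F\to G$ with $\kappa(x_n)=\lambda^n(d^{-1})$. Its image $D=\langle d,\lambda(d)\rangle$ is preserved by $\lambda$ and $\rho$.*

*Proof.* By (2), $d\,\lambda^k(d^{-1})\,d^{-1}=\lambda^{k+1}(d^{-1})$ for $k\ge1$. Applying powers of $\lambda$ gives the relations of $F$. The image is clearly preserved by $\lambda$. By (3), $D=\langle d,\rho(d)\rangle$, and by (2), $\rho^2(d)=d^{-1}\rho(d)d\in D$. ∎

**Lemma 2.2.** *Let $H$ be a stable normal subgroup.*

*(a) For any $\alpha$, the following are equivalent:*

* *(i) $\omega_\alpha\in H$;*
* *(ii) $d_\beta\in H$ for some $\beta$;*
* *(iii) some $\lambda_\beta$ induces an idempotent endomorphism of $G/H$.*

*When they hold, one may take $\beta=b\alpha$ in (ii), where $b=\rho_\alpha(d_\alpha)\lambda_\alpha(d_\alpha)^{-1}$.*

*(b) If $d_\alpha$ and $d_{c\alpha}$ lie in $H$, there is $g\in G$ with $c\equiv g\varphi(g)^{-1}\pmod H$. Equivalently, $Hc\alpha=Hg\alpha(g\otimes g)^{-1}$.*

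*Proof.* We compute in $G/H$.

(a) Assume (i). The image of $D$ is abelian. So $\lambda$ and $\rho$ are idempotent on it by (2), and $d=\lambda(d)\rho(d)$ by (3). Applying $\lambda$ and $\rho$ to this equation gives $\lambda\rho(d)=\rho\lambda(d)=1$. Hence $\lambda(b)=\lambda(d)^{-1}$ and $\rho(b)=\rho(d)$, and (4) gives $d_{b\alpha}=1$.

Assume (ii). Write $\alpha=c\beta$ and put $x=\lambda_\beta(c)$, $y=\rho_\beta(c)$, $z=\lambda_\beta\rho_\beta(c)$. These commute pairwise by $(*)$. By (4),
$$d_\alpha=c\,xy^{-1}c^{-1},\qquad \lambda_\alpha(d_\alpha)=c\,xz^{-1}c^{-1}.$$
These two elements commute, which is (i).

Condition (ii) implies (iii) by (2). If $\lambda_\beta$ is idempotent, then $d_\beta$ centralizes its image by (2). So $\omega_\beta=1$, and (ii) follows from the first paragraph applied to $\beta$.

(b) By (4), $\lambda(c)=\rho(c)$. Call this element $h$; by $(*)$ both maps fix it. For $g=ch^{-2}$ we get $\lambda(g)=\rho(g)=h^{-1}$, so $g\varphi(g)^{-1}=c$. ∎

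**Proposition 2.3.** *The subgroup $N$ is perfect, stable, and independent of $\alpha$. Both $N$ and stability are compatible with change of base point. Furthermore:*

*(a) $N=1$ if and only if $\Lambda(S)$ has an idempotent. This holds if $S$ has an idempotent.*

*(b) A homomorphism $f:S\to S'$ of path-connected semigroups satisfies $f_*N(S)\subseteq N(S')$, and $f_*N(S)$ normally generates $N(S')$. The kernel of $f_*$ is stable.*

*Proof.* The normal closure $N_\alpha$ of $\omega_\alpha$ is also the normal closure of $[D,D]=\kappa([F,F])$. The latter group is perfect and preserved by $\lambda,\rho$. So $N_\alpha$ is perfect and stable. Condition (ii) of Lemma 2.2 does not involve $\alpha$, so taking $H=N_\alpha$ gives $\omega_\beta\in N_\alpha$ for all $\beta$. Hence $N_\alpha$ is independent of $\alpha$.

For a path $\eta:a'\to a$, put $\alpha'=\eta\alpha(\eta\otimes\eta)^{-1}$. Then $\mu_{\alpha'}(\eta u,\eta v)=\eta\mu_\alpha(u,v)$. By (1), the isomorphism $g\mapsto\eta g\eta^{-1}$ identifies the triples $(\lambda,\rho,d)$ at the two base points.

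The first assertion of (a) is Lemma 2.2(a) with $H=1$. At an idempotent we may take $\alpha$ constant, and then $d=1$. For (b), $f_*$ intertwines $\lambda_\alpha,\rho_\alpha$ with $\lambda_{f\alpha},\rho_{f\alpha}$ and sends $\omega_\alpha$ to $\omega_{f\alpha}$. ∎

In the example of [BL, Theorem B], $N$ is a nontrivial perfect normal subgroup of $F$, so $N=[F,F]$. The universal regular covering semigroup of that example is therefore its $\mathbb Z^2$-cover.

**Proposition 2.4.** *A normal subgroup $K\le G$ contains $N$ in each of the following cases:*

*(a) $G/K$ contains no copy of $F$;*

*(b) $S$ has a finite open cover $U_1,\dots,U_n$ such that every loop in each $U_i$ is freely homotopic in $S$ to an element of $K$.*

*Proof.* Suppose $\omega\notin K$. Then $F\to G/K$ has nonabelian image, so it is injective. This proves (a).

For (b), put $y_k=x_kx_{k+1}x_k^{-2}$. By (3), $\kappa(y_k)=\lambda^k\rho(d)$. There is no relation $y_k^{m_k}y_{k+1}^{m_{k+1}}\cdots y_l^{m_l}=1$ with $m_k\ne0$. Indeed, by injectivity of the shift we may assume $k=0$, and then the exponent sum of $x_0$ is $-m_0\neq 0$.

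Let $\delta$ be a loop representing $d$, and define
$$f:(S^1)^n\to S,\qquad f(t_1,\dots,t_n)=a\,\delta(t_1)\cdots\delta(t_n).$$
Join $a$ to $a^{n+1}$ by the left-bracketed $\mu$-product of $n+1$ constant paths. By (1), the coordinate loops then map to $\kappa(y_{n-1}),\dots,\kappa(y_0)$. So $\mathbb Z^n\to G/K$ is injective.

It follows that every loop in $f^{-1}(U_i)$ is null-homotopic in the torus. Hence the $i$-th generator of $H^1((S^1)^n;\mathbb Z)$ vanishes on $f^{-1}(U_i)$. These $n$ open sets cover the torus, so the cup product of the $n$ generators is zero, a contradiction. ∎

In particular, $N=1$ whenever $S$ has finite Lusternik–Schnirelmann category. This extends the finite-dimensional CW case of [BL] and does not use [HH].

## 3. Proof of Theorem 1

Let $S$ be connected and locally path-connected, and write $T_H$ for a based connected covering with group $H$. Path lifting identifies its underlying set with $H\backslash\widetilde S$.

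**Lemma 3.1.** *The continuous lifts of the multiplication to $T_H$ are the maps $(Hu,Hv)\mapsto H\mu_\beta(u,v)$ for those $\beta$ such that $\lambda_\beta$ and $\rho_\beta$ preserve $H$. Such a lift is associative if and only if $d_\beta\in H$.*

*Proof.* Apply the lifting criterion to the connected, locally path-connected space $T_H\times T_H$. A lift sending the base point to $H\beta$ exists exactly when $\beta(H\otimes H)\beta^{-1}\subseteq H$. Unique path lifting gives the formula, and (1) gives the last assertion. ∎

The isomorphisms of coverings $T_K\to T_H$ are the maps $Ku\mapsto Hgu$ with $H=gKg^{-1}$. By (1), such a map carries the lift given by $\alpha$ to the lift given by $c\alpha$ if and only if
$$
Hg=Hc\,\varphi(g). \tag{5}
$$

**Proof of (a).** The two existence statements follow from Lemmas 3.1 and 2.2(a). Uniqueness follows from Lemma 2.2(b) and (5).

For the rest of the proof, use Lemma 2.2(a) to choose $\alpha$ with $d\in N$. We compute in $G/N$, where $(*)$ holds.

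**Proof of (b).** The normal core of $H$ has finite index, so $N\subseteq H$ by Proposition 2.4(a). A continuous lift gives an element $c$ with
$$
c\,\lambda(H)\rho(H)\,c^{-1}\subseteq H. \tag{6}
$$
Applying $\lambda$ to $c\lambda(H)c^{-1}\subseteq H$ gives $\lambda(c)\lambda(H)\lambda(c)^{-1}\subseteq\lambda(H)$. Both sides have the same finite index in $\lambda(G/N)$, so they are equal. Thus $\lambda(c)$ normalizes $\lambda(H)$, and it also centralizes $\rho(H)$. The symmetric statements hold for $\rho(c)$.

Therefore $c'=c\varphi(c)^{-1}$ also satisfies (6). By $(*)$,
$$\lambda(c')=\lambda\rho(c)^{-1}=\rho(c').$$
So $d_{c'\alpha}\in N\subseteq H$ by (4), and $c'\alpha$ defines an associative lift.

**Proof of (c).** By Lemma 3.1, each subgroup $K\supseteq N$ preserved by $\lambda,\rho$ gives a covering semigroup $(T_K,\mu_\alpha)$. It is a quotient of $(T_N,\mu_\alpha)$.

Conversely, let $(T_H,\mu_\beta)$ be a covering semigroup with $H\supseteq N$. By (a) and Proposition 2.4(a), this inclusion is automatic for regular and for finite coverings. The element $b=\rho_\beta(d_\beta)\lambda_\beta(d_\beta)^{-1}$ lies in $H$, so replacing $\beta$ by $b\beta$ does not change the multiplication. By Lemma 2.2(a) we may therefore assume $d_\beta\in N$.

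Write $\beta=c\alpha$. Lemma 2.2(b) gives $g$ with $c=g\varphi(g)^{-1}$ in $G/N$. Put $K=g^{-1}Hg$. By (5), the multiplication transported from $T_H$ to $T_K$ is given by $\mu_\alpha$. In particular $\lambda$ and $\rho$ preserve $K$.

It remains to decide when $(T_K,\mu_\alpha)$ and $(T_H,\mu_\alpha)$ are isomorphic over $S$. By (5), this happens exactly when there is $g$ with
$$H=gKg^{-1},\qquad k:=g^{-1}\varphi(g)\in K.$$
This holds if $K$ and $H$ are conjugate by an element of $Z$. Conversely, given such a $g$, the element $z=\lambda(k)=\lambda\rho(g)$ lies in $K$. So $g'=\varphi(g)z^{-2}$ lies in $gK$ and conjugates $K$ to $H$. By $(*)$, $\lambda(g')=\lambda(g)z^{-1}$ and $\rho(g')=\rho(g)z^{-1}$. Hence $\varphi(g')=g'$, that is, $g'\in Z$. ∎

Two examples show that the hypotheses are needed, even for compact polyhedra.

**Example 3.2 (finiteness in (b)).** Let $X$ be a finite complex with $\pi_1X=\langle s,t\mid tst^{-1}=s^2\rangle$. Give $S=X\times\mathbb{RP}^2$ the multiplication $(x,y)(x',y')=(x,y_0)$. At an idempotent base point, $G=\pi_1X\times\{\pm1\}$, $\lambda(g,\epsilon)=(g,1)$, $\rho$ is trivial, and $N=1$.

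Let $H=\langle(s,-1)\rangle$. Then (6) holds with $c=(t,1)$, so the multiplication lifts continuously to $T_H$. Since $s$ has infinite order, no conjugate of $H$ is preserved by $\lambda$. By (c), there is no associative lift.

**Example 3.3 (regularity in the uniqueness statement).** Give $S^1\vee S^1$ a constant multiplication, and take a connected nonregular three-sheeted covering. The three constant lifts are associative. They are pairwise nonisomorphic over $S$, because the deck group is trivial.

## 4. Proof of Theorem 2

In Sections 4, 5.1 and 5.2, all products, subspaces and mapping spaces are compactly generated. Write $M=S\sqcup\{1\}$ for $S$ with an isolated identity adjoined.

### 4.1. A multiplicative plus construction

**Proposition 4.1.** *Let $P\le G$ be perfect, normal and stable. Then $S$ is a closed subsemigroup of a $k$-semigroup $S'$ such that $S\to S'$ is acyclic, with kernel $P$ on $\pi_1$.*

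*Proof.* **Step 1: an acyclic complex carrying $P$.** Choose a wedge of circles $B$ and a based map $u:B\to S$ with $u_*\pi_1B=P$. Since $P$ is perfect, the commutator subgroup of $\pi_1B$ also maps onto $P$. So there is a based cellular map $\psi:B\to B$, zero on $H_1$, with $u\psi\simeq u$ by a based homotopy.

The mapping telescope $A$ of $B\xrightarrow{\psi}B\xrightarrow{\psi}\cdots$ is an acyclic CW complex. The homotopy extends $u$ to a map $f:A\to S$ with $f_*\pi_1A=P$.

**Step 2: attaching the cone multiplicatively.** Let $CA$ be the cone on $A$, and let $\operatorname{Fr}(X)=\coprod_{k\ge0}X^k$ be the free monoid on $X$. Let $M'$ be the pushout, in compactly generated monoids, of
$$M\longleftarrow\operatorname{Fr}(A)\longrightarrow\operatorname{Fr}(CA).$$
We use the standard description of such a pushout [SS, proof of Lemma 5.2 in the arXiv version]. Let $\partial_k\subseteq(CA)^k$ consist of the tuples with at least one coordinate in $A$. As a space, $M'$ is the colimit of $M=M_0\to M_1\to\cdots$, where
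$$
M_k=M_{k-1}\cup_{M^{k+1}\times\partial_k}\bigl(M^{k+1}\times(CA)^k\bigr).
$$
A point of the last space represents a word $m_0z_1m_1\cdots z_km_k$. The attaching map replaces a letter $z_i\in A$ by $f(z_i)$ and multiplies it with its neighbours. Each $M_{k-1}\to M_k$ is a closed cofibration.

Sending $S$ and $CA$ to $0$ defines a homomorphism from $M'$ to the discrete multiplicative monoid $\{0,1\}$. Only the identity maps to $1$. So $M'=S'\sqcup\{1\}$, where $S'$ is a $k$-semigroup containing $S$ as a closed subsemigroup.

**Step 3: the stages $k\ge2$.** We have $\partial_1=A$, and
$$\partial_k=(A\times(CA)^{k-1})\cup(CA\times\partial_{k-1})$$
is homotopy equivalent to the join $A*\partial_{k-1}$. A join of two acyclic CW complexes is acyclic and simply connected, hence contractible. So for $k\ge2$ the subcomplex $\partial_k$ is a strong deformation retract of $(CA)^k$, and $M_{k-1}$ is a strong deformation retract of $M_k$. Thus $M_1\to M'$ is a weak equivalence.

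**Step 4: the first stage.** For every local system $\mathcal L$ on $M_1$, excision gives
$$H_*(M_1,M;\mathcal L)\cong H_*(M^2\times CA,\ M^2\times A;\mathcal L).$$
Since $CA$ is contractible, the system on the right is pulled back from $M^2$. The singular chain complex of $(CA,A)$ is free with zero homology, hence chain contractible. By the Eilenberg–Zilber theorem the right side vanishes. So $S\to S'$ is acyclic.

The space $M^2$ has four path components, and they are open. For each component $Y$, the map $\pi_1(Y\times A)\to\pi_1(Y\times CA)$ is onto with kernel $\pi_1A$. By van Kampen's theorem, the kernel of $G\to\pi_1S'$ is normally generated by the images of $\pi_1A$ under the four maps
$$z\mapsto f(z),\qquad z\mapsto f(z)a,\qquad z\mapsto af(z),\qquad z\mapsto af(z)a .$$
After change of base point, these images are $P$, $\lambda(P)$, $\rho(P)$ and $\lambda\rho(P)$. Since $P$ is stable, the kernel is $P$. ∎

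### 4.2. A strict idempotent

**Proposition 4.2.** *If $N(S)=1$, then $S$ is a subsemigroup and strong deformation retract of a $k$-semigroup with an idempotent.*

*Proof.* By Lemma 2.2, choose a path $\alpha$ with $d=1$. This means that $\alpha\otimes a\simeq a\otimes\alpha$ relative to endpoints. We work with right $M$-spaces. For $m\in M$, let $\ell_m:M\to M$ be left multiplication by $m$. These are all the equivariant self-maps of $M$.

**Step 1: a telescope.** Let $E$ be the mapping telescope of $M\xrightarrow{\ell_a}M\xrightarrow{\ell_a}\cdots$:
$$
E=(\mathbb N_0\times[0,1]\times M)\big/\bigl((k,1,m)\sim(k+1,0,am)\bigr).
$$
Define equivariant maps
$$r:M\to E,\quad r(m)=[0,0,m],\qquad\qquad i:E\to M,\quad i[k,t,m]=\alpha(t)m .$$
The map $i$ is well defined because $\alpha(1)m=\alpha(0)am$. It takes values in $S$, and $ir=\ell_a$.

**Step 2: $ri$ is a weak equivalence.** For a path $\gamma$, let $\gamma_\#$ denote the change of base point from its end to its start. For $n\ge1$, define $\rho_n(x)=\alpha_\#(a\otimes x)$ on $\pi_n(S,a)$. Then
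$$\rho_n^2(x)=\alpha_\#(a\otimes\alpha)_\#(a^2\otimes x),\qquad \rho_n(x)=\alpha_\#(\alpha\otimes a)_\#(a^2\otimes x).$$
The second formula comes from the homotopy $(t,y)\mapsto\alpha(t)y$. By the choice of $\alpha$, the map $\rho_n$ is idempotent.

The space $E$ deformation retracts to the telescope of $\ell_a:S\to S$. So it is path-connected, and
$$\pi_n(E,r(a))=\operatorname{colim}\bigl(\pi_n(S,a)\xrightarrow{\rho_n}\pi_n(S,a)\xrightarrow{\rho_n}\cdots\bigr),$$
with $r_*$ the map from the first term. Since $\rho_n$ is idempotent, $r_*$ is onto and $r_*\rho_n=r_*$. Now
$$(r\alpha)_\#\,(ri)_*\,r_*=r_*\,\alpha_\#\,(\ell_a)_*=r_*\rho_n=r_* .$$
Hence $(r\alpha)_\#(ri)_*$ is the identity for every $n$, and $ri$ is a weak equivalence.

**Step 3: a strict retraction.** The $M$-space $E$ is built from free cells $D^j\times M$ with $j=0,1$. An equivariant map out of $D^j\times M$ is the same as an ordinary map out of $D^j$. So the usual cell-by-cell proof of Whitehead's theorem applies, and $ri$ has an equivariant homotopy inverse $v$.

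Let $C=(E\times[0,1])\cup_iM$ be the mapping cylinder of $i$, with $(x,1)$ identified with $i(x)$. Let $\iota:E\to C$ and $j:M\to C$ be the inclusions of its two ends, and let $q:C\to M$ be the projection. Then $qj=\mathrm{id}$ and $q\iota=i$.

Define an equivariant map $p:C\to E$ as follows. On $M$ it is $vr$, and on $E\times[0,1]$ it is an equivariant homotopy from $\mathrm{id}_E$ to $vri$. Then $p\iota=\mathrm{id}_E$. Therefore
$$e=\iota p$$
is an idempotent in the compactly generated monoid $\operatorname{End}_M(C)$ of equivariant self-maps of $C$.

**Step 4: embedding $S$.** Define continuous maps
$$\sigma:M\to\operatorname{End}_M(C),\quad \sigma(m)=j\ell_mq,\qquad\qquad \tau:\operatorname{End}_M(C)\to M,\quad \tau(f)=qfj(1).$$
Since $qj=\mathrm{id}$, the map $\sigma$ preserves products and $\tau\sigma=\mathrm{id}$. Since $qfj=\ell_{\tau(f)}$, we have $\sigma\tau(f)=jq\,f\,jq$.

Let $h_t$ be the standard equivariant deformation of the cylinder from $\mathrm{id}_C$ to $jq$. It satisfies $h_tj=j$ and $qh_t=q$. So $f\mapsto h_tfh_t$ is a strong deformation retraction of $\operatorname{End}_M(C)$ onto $\sigma(M)$, and it preserves $\tau$.

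Put $S^\sharp=\tau^{-1}(S)$. It is the path component containing the subsemigroup $\sigma(S)$, so it is itself a subsemigroup. It strongly deformation retracts onto $\sigma(S)\cong S$. Finally $\tau(e)=i(pj(1))\in S$, so $e\in S^\sharp$. ∎

### 4.3. Conclusion

Assume (ii). Then $S^\sharp$ is path-connected, and $N(S^\sharp)=1$ by Proposition 2.3(a). By Proposition 2.3(b), $P$ is stable and contains $N$.

Assume (i). Take $S\subseteq S'$ from Proposition 4.1, or take $S'=S$ if $P=1$. Since $N\subseteq P$, Proposition 2.3(b) gives $N(S')=1$. Apply Proposition 4.2 to $S'$. The inclusion $S'\subseteq S^\sharp$ is closed because it has a retraction, and the composite $S\subseteq S^\sharp$ has the required properties. ∎

## 5. Proof of Theorem 3 and Corollary 4

### 5.1. Existence

Suppose $T\to S$ is a multiplicative model. Then $T$ is path-connected and $\pi_1T$ has image $P$. Choose $t\in T$ over $a$, and let $\alpha$ be the projection of a path $t\to t^2$. Then $\lambda_\alpha,\rho_\alpha$ preserve $P$, and $d_\alpha\in P$. So $P$ is admissible.

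Conversely, let $P$ be admissible. Take $S\subseteq S^\sharp$ and an idempotent $e\in S^\sharp$ from Theorem 2. Then $S^\sharp$ is a model of $S^+_P$.

Let $X_n\subseteq\operatorname{Sing}S^\sharp$ be the Eilenberg subcomplex of singular simplices that send their $n$-skeleton to $e$. For $n=\infty$ it consists of the constant simplices at $e$. The evaluation map $\varepsilon:|X_n|\to S^\sharp$ is an $n$-connected cover [M, §8].

Because $e^2=e$, the complex $X_n$ is closed under pointwise multiplication. Realization preserves finite products, so $|X_n|$ is a $k$-semigroup and $\varepsilon$ is a homomorphism. Put
$$
S_n=\{(x,\gamma,s)\in|X_n|\times(S^\sharp)^{[0,1]}\times S:\ \gamma(0)=\varepsilon(x),\ \gamma(1)=s\},
$$
with the strictly associative multiplication
$$(x,\gamma,s)(x',\gamma',s')=(xx',\gamma\otimes\gamma',ss').$$
This is the standard model of the homotopy pullback $S\langle n,P\rangle$. Its projection to $S$ is a fibration and a homomorphism. The inclusions $X_\infty\subseteq\cdots\subseteq X_2\subseteq X_1$ give the tower. This proves (a).

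### 5.2. Uniqueness

Let $T,T'$ be multiplicative models. The fibre product $Q=T\times_ST'$ is a $k$-semigroup, and it is also the homotopy fibre product.

**Step 1: some path component of $Q$ is a subsemigroup.** Choose $t\in T$ and $t'\in T'$ over $a$, and paths $\xi:t\to t^2$ and $\xi':t'\to t'^2$. Let $\alpha,\alpha'$ be their projections. As in Section 5.1, $d_\alpha,d_{\alpha'}\in P$. By Lemma 2.2(b), there is $g\in G$ with
$$P\alpha'=Pg\alpha(g\otimes g)^{-1}.$$
Lift $g$ to a path $\tilde g$ in $T$ ending at $t$. Replace $t$ by the starting point of $\tilde g$, and $\xi$ by $\tilde g\,\xi\,(\tilde g\otimes\tilde g)^{-1}$. Now $P\alpha=P\alpha'$.

Since $\pi_1(T,t)$ maps onto $P$, we can prefix a loop to $\xi$ so that $\alpha\simeq\alpha'$. Lifting this homotopy relative to endpoints, we can make the two projections equal as paths. Then $(\xi,\xi')$ joins the point $(t,t')\in Q$ to its square. So the path component $Q_0$ of $(t,t')$ is a subsemigroup.

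**Step 2: the homotopy type of $Q_0$.** In this step we forget the multiplications. Write $S^+=S^+_P$, $Y=S^+\langle n\rangle$ and $W=Y\times^h_{S^+}Y$. Then
$$Q\simeq S\times^h_{S^+}W,$$
and the projections to $T$ and $T'$ correspond to the two projections $W\to Y$.

The map $Q\to W$ is a homotopy pullback of $S\to S^+$, so it is acyclic. It therefore restricts to an acyclic map $Q_0\to W_0$ for a component $W_0$ of $W$, and $Q_0\simeq S\times^h_{S^+}W_0$.

Since $Y$ is simply connected, $\pi_1W_0$ is a quotient of $\pi_2S^+$, hence abelian. So the kernel $P_0$ of $\pi_1Q_0\to\pi_1W_0$ is perfect with abelian quotient. It is therefore the commutator subgroup of $\pi_1Q_0$.

**Step 3: the comparison.** The commutator subgroup is preserved by every endomorphism and contains $\omega$. So $P_0$ is admissible for the semigroup $Q_0$. By (a), there is a multiplicative model $U\to Q_0$ of $Q_0\langle n,P_0\rangle$. The composites $U\to T$ and $U\to T'$ are homomorphisms over $S$. As spaces over $Q_0$,
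$$U\simeq Q_0\times^h_{W_0}W_0\langle n\rangle\simeq S\times^h_{S^+}W_0\langle n\rangle .$$
It remains to show that both composites $W_0\langle n\rangle\to W_0\to Y$ are weak equivalences.

For $n=\infty$, both $W_0\langle n\rangle$ and $Y$ are weakly contractible. For finite $n$, each projection $W\to Y$ has the same homotopy fibres as $Y\to S^+$. These fibres have trivial $\pi_m$ for $m\ge n$, at every base point. So $W_0\to Y$ is an isomorphism on $\pi_m$ for $m>n$. Both $W_0\langle n\rangle$ and $Y$ are $n$-connected, so the composites are weak equivalences.

Pulling back along $S\to S^+$ shows that $U\to T$ and $U\to T'$ are weak equivalences. This proves (b). ∎

### 5.3. Ordinary topological semigroups

**Lemma 5.1.** *Let $S$ be a topological semigroup, and let $T\to kS$ be a homomorphism from a path-connected $k$-semigroup.*

*(a) If $T$ has countable homotopy groups, then it is weakly equivalent over $S$, through homomorphisms, to a topological semigroup $T^*$ for which $T^*\to S$ is a Hurewicz fibration and a homomorphism. The space $T^*$ has the homotopy type of a CW complex.*

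*(b) If $T$ is acyclic, there is an acyclic topological semigroup with a homomorphism to $S$ that is a Hurewicz fibration.*

*Proof.* (a) Every countable simplicial subset of $\operatorname{Sing}T$ lies in a countable one whose inclusion is a weak equivalence. To obtain it, add representatives of all homotopy classes, and then repeatedly add countably many simplices to join components and kill the kernels on homotopy groups. Also, a countable simplicial subset generates a countable simplicial subsemigroup.

Alternate these two enlargements and take the union. The result is a countable simplicial subsemigroup $X$ such that $|X|\to T$ is a weak equivalence. Since $X$ is countable, $|X\times X|\cong|X|\times|X|$ for the ordinary product topology [M, §14]. So $|X|$ is a topological semigroup.

Let $T^*\subseteq|X|\times S^{[0,1]}$ be the mapping path space of $|X|\to S$, using the compact-open topology and pointwise multiplication of paths. It is a topological semigroup which deformation retracts to its subsemigroup $|X|$. Evaluation at the free endpoint is a homomorphism and a Hurewicz fibration.

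(b) Use the same construction. Every countable simplicial subset of an acyclic simplicial set lies in a countable acyclic one, obtained by repeatedly adding chains that bound its reduced cycles. ∎

If $S$ has countable homotopy groups, it is weakly equivalent to a countable CW complex, and so is $S_P^+$. Then each $S\langle n,P\rangle$ has countable homotopy groups. So Lemma 5.1(a) applies to each model in Theorem 3.

**Proof of Corollary 4.** Apply Theorem 3 to $kS$ with $P=N$ and $n=\infty$. The model is acyclic, so Lemma 5.1(b) gives the first assertion. The fibration is onto because $S$ is path-connected.

By Proposition 2.3, condition 1 says that the trivial subgroup is admissible. It is therefore equivalent to condition 2 by Theorem 2, and to condition 3 by Theorem 3.

If $N=1$, the model for $P=1$ and $n=\infty$ is weakly contractible, and Lemma 5.1(a) gives condition 4. Conversely, a contractible semigroup has trivial $N$, so a homomorphism from it to $S$ forces $N(S)=1$ by Proposition 2.3(b). ∎

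## References

[BC] A. J. Berrick and C. Casacuberta, *A universal space for plus-constructions*, Topology 38 (1999), 467–477.

[BL] S. Bonzio and A. Loi, *The fundamental semigroup and associative lifts of topological semigroups*, arXiv:2610.32426 (2026).

[CFP] J. W. Cannon, W. J. Floyd and W. R. Parry, *Introductory notes on Richard Thompson's groups*, Enseign. Math. 42 (1996), 215–256.

[D] E. Dror, *Acyclic spaces*, Topology 11 (1972), 339–348.

[FH] P. Freyd and A. Heller, *Splitting homotopy idempotents II*, J. Pure Appl. Algebra 89 (1993), 93–106.

[HH] H. M. Hastings and A. Heller, *Homotopy idempotents on finite-dimensional complexes split*, Proc. Amer. Math. Soc. 85 (1982), 619–622.

[HHu] J.-C. Hausmann and D. Husemoller, *Acyclic maps*, Enseign. Math. 25 (1979), 53–75.

[K] H. D. Kahn, *Covering semigroups*, Pacific J. Math. 34 (1970), 427–439.

[L] J. Lurie, *Kerodon*, §8.5, "Retracts and Idempotents", kerodon.net/tag/03Y9; and *Higher Algebra*, Lemma 7.3.5.14 in the numbering cited in [Sh].

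[M] J. P. May, *Simplicial Objects in Algebraic Topology*, Van Nostrand, 1967.

[Sh] M. Shulman, *Idempotents in intensional type theory*, Log. Methods Comput. Sci. 12 (3:9) (2016); arXiv:1507.03634.

[SS] S. Schwede and B. Shipley, *Algebras and modules in monoidal model categories*, Proc. London Math. Soc. 80 (2000), 491–511; arXiv:math/9801082.
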